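\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\convp}{\stackrel{p}{\longrightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf Exact Conditions and Optimal Rates in Testing for Strong and Full Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Resnick use two Hill-type statistics to test whether the angular measure of a bivariate heavy tailed vector lives on an interval or at a point. They prove asymptotic normality under second order regular variation (2RV) and a growth restriction on the number $k$ of extremes; their first theorem also needs a hidden tail index $\alpha_0>1$. We give necessary and sufficient conditions for both limit theorems, assuming only multivariate regular variation. Under 2RV with parameter $\rho$, the admissible exponent of $k$ for the first statistic rises from $2\rho/(2\rho+\alpha_0)$ to $2\rho/(2\rho+1)$ when $\alpha_0>1$, and is $2\rho/(2\rho+2-\alpha_0)$ when $\alpha_0\le1$. Both values are sharp. We then find the smallest departure from the null hypothesis that any test can detect. Its order is $n^{-\rho/(1+\rho)}$, up to a slowly varying factor that we identify. One test attains this order with no loss, without knowing the tail index, $\rho$, a threshold or the position of the ray. With no second order assumption, no test is consistent.
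\end{abstract}

\section{Introduction}
The angular measure $S$ of a heavy tailed vector $(X,Y)\in\RR_+^2$ is the limit law of $\Theta=X/(X+Y)$ when $R=X+Y$ is large. Its support gives a coarse classification of extremal dependence (\cite{DR,WR}):
\begin{itemize}
\item {\it full dependence\/} if the support is one point;
\item {\it strong dependence\/} if it is an interval $[a,b]\subsetneq[0,1]$;
\item {\it weak dependence\/} if it is $[0,1]$;
\item {\it asymptotic independence\/} if it is $\{0,1\}$.
\end{itemize}
The class matters when choosing a model, for instance when deciding whether a preferential attachment network should include reciprocal edges.

Wang and Resnick \cite{WR} approach the classification with two statistics, $D_n^*$ and $T_n$, computed from the $k=k_n$ most extreme of $n$ iid observations. Let $\alpha$ be the tail index, $\rho$ the 2RV parameter and $\alpha_0=\alpha(1+\rho)$. Their Theorem 3.1 says that if $S([a,b])=1$, then
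\begin{equation}\label{e:AN}
\sqrt k\,(D_n^*-1/\alpha)\Rightarrow N(0,1/\alpha^2),
\end{equation}
provided that 2RV holds, $\alpha_0>1$ and
\begin{equation}\label{e:old}
\sqrt k\,b_0(n/k)/b(n/k)\to0 .
\end{equation}
Here $b(\cdot)$ and $b_0(\cdot)$ are the first order and hidden scaling functions. Their Theorems 4.1 and 4.2 treat $T_n$ under 2RV and \eqref{e:old}. The method is developed further in \cite{WR2} and applied, through the bootstrap, in \cite{HRW}. We quote hypotheses and theorem numbers from \cite{WR}.

We first ask exactly when these limit theorems hold. Theorems \ref{thm:exact} and \ref{thm:T} give necessary and sufficient conditions under multivariate regular variation alone, for every $\alpha>0$. Theorem \ref{thm:range} converts the first of them into a sharp range of $k$ under 2RV. Removing 2RV has a concrete benefit: that condition turns out to exclude every fully dependent vector that has a density.

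Even with the best $k$, a test based on $D_n^*$ can be far from the best possible. So we also ask what an arbitrary test can achieve. Theorem \ref{thm:opt} gives the exact order of the detection boundary for strong dependence, for full dependence on an unknown ray and for asymptotic independence. It also gives one test for each problem that reaches the boundary whatever the value of $\rho$. Theorem \ref{thm:imp} shows that its regularity hypothesis cannot be dropped, or replaced by a polynomial upper bound.

Several ingredients have precedents. For the Hill estimator, admissible sequences $k$ are studied in \cite{HT}, and random centering goes back to \cite{CM}. Conditioning on the random threshold is used in \cite{Segers}, and also in \cite{LR}, which estimates the support of $S$ and gives an asymptotically normal test of the estimate. Detecting asymptotic independence by comparing two growth exponents is the idea of \cite{LT,DDFH}. Minimax rates of estimation under second order conditions appear in \cite{HW,ZBMNW}, and for the tail index adaptation to $\rho$ costs an iterated logarithm (\cite{CK}). We know of no earlier detection boundary for the support of $S$.

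\section{First and Second Order Regular Variation}\label{sec:rv}
Write $RV_c$ for the regularly varying functions of index $c$. We use the uniform convergence theorem and Potter's bounds (\cite[Theorems 1.5.2 and 1.5.6]{BGT}) freely. The sequence $k$ is always intermediate: $k\to\infty$ and $k/n\to0$.

\subsection{Multivariate regular variation.}
Let $\nu_\alpha(x,\infty)=x^{-\alpha}$. A {\it test function\/} is a bounded continuous $f$ on $(0,\infty)\times[0,1]$ that vanishes when its first argument is near $0$.

\begin{Definition}
The vector $(X,Y)$ is multivariate regularly varying (MRV) if there are $\alpha>0$, $b(\cdot)\in RV_{1/\alpha}$ and a probability measure $S$ on $[0,1]$ such that
$t\,\EE f(R/b(t),\Theta)\to\int f\,\dd(\nu_\alpha\times S)$, as $t\to\infty$, for every test function $f$.
\end{Definition}

MRV is assumed throughout. Put $q(s)=\inf\{x:\PP(R>x)\le s\}$. Breaking ties at random if $R$ has atoms, we may write $R=q(U)$ with $U$ uniform on $(0,1)$. In a sample, let $U_{(1)}<\dots<U_{(n)}$ be the order statistics. Then $R_{(i)}=q(U_{(i)})$ is the $i$th largest radius, and $\Theta_i^*$ denotes the angle that goes with it.

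Let $\PP_s$ and $\EE_s$ denote probability and expectation given $U<s$, and let $S_s$ be the law of $\Theta$ under $\PP_s$. Under $\PP_s$ set
\[
L=\log\frac{R}{q(s)},\qquad \gamma(s)=\EE_sL,\qquad \gamma_\Theta(s)=\frac{\EE_s[\Theta L]}{\EE_s\Theta}.
\]
We need three standard facts.
\begin{enumerate}[(F1)]
\item As $s\downarrow0$, the law of $(L,\Theta)$ under $\PP_s$ converges weakly to $\mathrm{Exp}(\alpha)\times S$, where $\mathrm{Exp}(\alpha)$ has mean $1/\alpha$. This follows from $\{R>q(s)\}\subset\{U<s\}\subset\{R\ge q(s)\}$ and $\PP(R>q(s))\sim s$.
\item For small $s$, Potter's bound gives $0\le L\le1+(2/\alpha)\log(s/U)$. So every moment of $L$ stays bounded, and mixed moments converge in (F1).
\item Given $U_{(k)}=s$, the $k-1$ most extreme observations, listed in random order, are iid with law $\PP_s$. Also $nU_{(k)}/k\convp1$.
\end{enumerate}
Convergence in probability means almost sure convergence along a subsequence of each subsequence. Hence, after conditioning on $U_{(k)}$, it is enough to argue with a deterministic sequence $s=s_n\to0$. We do so without further comment.

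\subsection{Second order regular variation.}
We use the measure form of the condition, which is the first form given in \cite[Section 2.3]{WR}.

\begin{Definition}
2RV holds if there are a positive $A\in RV_{-\rho}$, $\rho>0$, and a signed measure $\chi\ne0$ such that, for every test function $f$,
\begin{equation}\label{e:2rv}
\frac1{A(t)}\Bigl(t\,\EE f(R/b(t),\Theta)-\int f\,\dd(\nu_\alpha\times S)\Bigr)\to\int f\,\dd\chi .
\end{equation}
If $K$ is closed and $S(K)=1$, we call $\chi$ \emph{nondegenerate off $K$} when it does not vanish identically on $(0,\infty)\times([0,1]\setminus K)$.
\end{Definition}

Nondegeneracy is the condition under which \cite[Theorem 2.1]{WR} derives hidden regular variation from 2RV. The hidden index is $\alpha_0=\alpha(1+\rho)$, and $b_0$ is $b(\cdot)$ composed with the inverse of $t/A(t)$. Define
\[
\bar A(x)=\PP(R>x)\,A\bigl(1/\PP(R>x)\bigr)\in RV_{-\alpha_0}.
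\]
Then $\bar A(b(t))\sim A(t)/t$ and $\bar A(b_0(t))\sim1/t$.

\begin{Lemma}\label{lem:2rv}
Assume 2RV and let $s\downarrow0$.
\begin{enumerate}[(i)]
\item The total variation distance from $\PP_s[(L,\Theta)\in\cdot\,]$ to $\mathrm{Exp}(\alpha)\times S$ is $O(A(1/s))$.
\item $\gamma(s)-1/\alpha=O(A(1/s))$. The same holds for $\gamma_\Theta$ if $S(\{0\})<1$.
\item Let $w\ge0$ be continuous with zero set $K$, where $S(K)=1$. Then $\PP_s(\Theta\notin K)=O(A(1/s))$ and $\EE_sw(\Theta)/A(1/s)\to c_w\in[0,\infty)$. If $\chi$ is nondegenerate off $K$, then $c_w>0$.
\end{enumerate}
\end{Lemma}

The proof is in Section \ref{sec:pf2rv}. By (iii), full dependence together with 2RV puts almost all large observations {\it exactly\/} on the ray. This is impossible if $(X,Y)$ has a density.

\section{Testing for strong dependence: exact conditions}\label{sec:D}
Fix $0<a\le b<1$ and consider
\[
H_0^{(1)}:S([a,b])=1,\qquad H_a^{(1)}:S([a,b])<1 .
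\]
In polar coordinates, the distance to the cone used in \cite{WR} is $R\,\delta(\Theta)$, where
$\delta(\theta)=\max\{\theta/b-1,\,1-\theta/a,\,0\}$. The Hill estimator and the statistic of \cite{WR} are
\[
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{R_{(i)}}{R_{(k)}},\qquad
D_n^*=H_{k,n}+\frac1k\sum_{i=1}^k\delta(\Theta_i^*)\frac{R_{(i)}}{R_{(k)}}\log\frac{R_{(i)}}{R_{(k)}} .
\]
Under $\PP_s$ put $W=\delta(\Theta)Le^{L}$, and define the deterministic functions
\begin{gather*}
\Lambda_n(s)=\sqrt k\;\EE_s[W\wedge\sqrt k],\qquad v_n(s)=\EE_s[W^2\wedge k],\\
m_n(s)=\sqrt k\,\bigl(\gamma(s)-1/\alpha\bigr)+\Lambda_n(s).
\end{gather*}
Note that $v_n\le\Lambda_n$. Since $U_{(k)}$ has the $\mathrm{Beta}(k,n-k+1)$ law, the conditions below involve only $k$ and the distribution of $(X,Y)$.

\begin{Theorem}\label{thm:exact}
Assume MRV with any $\alpha>0$, and $H_0^{(1)}$. Let $k$ be any intermediate sequence.
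\begin{enumerate}[(i)]
\item The limit \eqref{e:AN} holds if and only if $m_n(U_{(k)})\convp0$ and $v_n(U_{(k)})\convp0$.
\item $\sqrt k(D_n^*-H_{k,n})\convp0$ if and only if $\Lambda_n(U_{(k)})\convp0$.
\end{enumerate}
\end{Theorem}

Under 2RV the criterion becomes explicit. Let $x_k$ solve $x\log x=\sqrt k$, and set
\begin{equation}\label{e:lambda}
\lambda_n=\frac n{\sqrt k}\int_1^{x_k}(1+\log x)\,\bar A\bigl(b(n/k)x\bigr)\,\dd x .
\end{equation}

\begin{Theorem}\label{thm:range}
Assume 2RV with any $\alpha,\rho>0$, and $H_0^{(1)}$.
\begin{enumerate}[(i)]
\item If $\lambda_n\to0$, then \eqref{e:AN} holds and $\sqrt k(D_n^*-H_{k,n})\convp0$.
\item Let $\chi$ be nondegenerate off $[a,b]$. Then $\sqrt k(D_n^*-H_{k,n})\convp0$ only if $\lambda_n\to0$. Also \eqref{e:AN} holds only if $\lambda_n\to0$, provided that either $\alpha_0\le1$, or $\alpha_0>1$ and
\begin{equation}\label{e:nocancel}
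\liminf_{s\downarrow0}\Bigl|\frac{\gamma(s)-1/\alpha}{A(1/s)}+\frac{c_\delta\,\alpha_0}{(\alpha_0-1)^2}\Bigr|>0 .
\end{equation}
\item The condition $\lambda_n\to0$ is equivalent to
\[
\sqrt k\,A(n/k)\to0\quad\text{if }\alpha_0>1,\qquad\qquad
\frac{b_0(n)\log k}{\sqrt k\;b(n/k)}\to0\quad\text{if }\alpha_0<1 .
\]
For $k\sim n^\kappa$ and every $\alpha_0>0$, it holds when $\kappa<\kappa^*$ and fails when $\kappa>\kappa^*$, where
\[
\kappa^*=\frac{2\rho}{2\rho+\max\{1,\,2-\alpha_0\}} .
\]
\end{enumerate}
\end{Theorem}

Both theorems are proved in Section \ref{sec:supp}. Some comments follow.
\begin{enumerate}
\item Condition \eqref{e:old} stops at the exponent $2\rho/(2\rho+\alpha_0)$, which is below $\kappa^*$ whenever $\alpha_0>1$. The simulations in \cite{WR} have $\alpha=2$ and $\rho=1$. There the range grows from $k=o(n^{1/3})$ to $k=o(n^{2/3})$.
\item For $\alpha_0<1$ the order of the two exponents is reversed. So \cite[Theorem 3.1]{WR} becomes false if one deletes the hypothesis $\alpha_0>1$ and keeps \eqref{e:old}. At $\alpha_0=1$, with $\bar A(x)\sim c/x$, the right condition is $\sqrt kA(n/k)(\log k)^2\to0$.
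\item Condition \eqref{e:nocancel} rules out an exact cancellation between the bias of the Hill estimator and the drift of $D_n^*-H_{k,n}$. If they do cancel, Theorem \ref{thm:exact} still decides whether \eqref{e:AN} holds.
\item Let $(X,Y)=Z(\theta_0,1-\theta_0)+(\xi_1,\xi_2)$, where $Z$ is Pareto with index $\alpha$ and the noise is independent of $Z$, nonnegative, bounded and has a density. Take $a=b=\theta_0$. Then 2RV fails by Lemma \ref{lem:2rv}(iii). However, $q(s)=s^{-1/\alpha}+O(1)$ and $R\,\delta(\Theta)$ is bounded, so $\gamma(s)-1/\alpha$ and $\EE_sW$ are $O(s^{1/\alpha})$. Theorem \ref{thm:exact} gives \eqref{e:AN} whenever $\sqrt k(k/n)^{1/\alpha}\to0$.
\end{enumerate}

\section{Full vs strong dependence: the second statistic}\label{sec:T}
The other statistic of \cite{WR} is
\[
T_n=\frac{\sum_{i=1}^k\Theta_i^*\log(R_{(i)}/R_{(k)})}{\sum_{i=1}^k\Theta_i^*}.
\]
Let $\mu$ and $\sigma^2$ be the mean and variance of $S$, so that $\sigma^2=0$ exactly under full dependence. The next result covers all four dependence classes at once.

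\begin{Theorem}\label{thm:T}
Assume MRV and $\mu>0$, and let $k$ be any intermediate sequence. Then
\begin{equation}\label{e:joint}
\sqrt k\begin{pmatrix}H_{k,n}-\gamma(U_{(k)})\\ T_n-\gamma_\Theta(U_{(k)})\end{pmatrix}\Rightarrow
N\left(0,\ \frac1{\alpha^2}\begin{pmatrix}1&1\\1&1+\sigma^2/\mu^2\end{pmatrix}\right).
\end{equation}
Moreover, $\sqrt k(T_n-1/\alpha)\Rightarrow N\bigl(0,(1+\sigma^2/\mu^2)/\alpha^2\bigr)$ if and only if $\sqrt k(\gamma_\Theta(U_{(k)})-1/\alpha)\convp0$. Under 2RV it suffices that $\sqrt kA(n/k)\to0$.
\end{Theorem}

\begin{proof}
Condition on $U_{(k)}=s$. By (F3), with $(L_i,\Theta_i)$ iid under $\PP_s$,
\begin{align*}
H_{k,n}-\gamma(s)&=\frac1k\Bigl(\sum_{i<k}(L_i-\gamma(s))-\gamma(s)\Bigr),\\
T_n-\gamma_\Theta(s)&=\frac{\sum_{i<k}\Theta_i(L_i-\gamma_\Theta(s))-\gamma_\Theta(s)\Theta_k^*}{\sum_{i<k}\Theta_i+\Theta_k^*}.
\end{align*}
The last denominator is $k(\mu+o_p(1))$. The vector $\bigl(L-\gamma(s),\,\Theta(L-\gamma_\Theta(s))/\mu\bigr)$ is centered. By (F1) and (F2), its third moments are bounded and its covariance matrix tends to the one in \eqref{e:joint}. Lyapunov's theorem gives \eqref{e:joint}, even conditionally on $U_{(k)}$. Consequently
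\[
\EE e^{it\sqrt k(T_n-1/\alpha)}=e^{-t^2(1+\sigma^2/\mu^2)/(2\alpha^2)}\,\EE e^{it\sqrt k(\gamma_\Theta(U_{(k)})-1/\alpha)}+o(1),
\]
which proves the equivalence. The last claim follows from Lemma \ref{lem:2rv}(ii).
\end{proof}

\section{Optimal Testing}\label{sec:opt}
Limit theorems under the null do not say how much a test can detect. We now compare all tests.

\subsection{Methodology}
Let $\cK$ be one of the following families of subsets of $[0,1]$.
\begin{enumerate}[(I)]
\item A single nonempty closed set $K\ne[0,1]$. Taking $K=[a,b]$ gives $H_0^{(1)}$, and $K=\{0,1\}$ gives asymptotic independence.
\item All closed intervals of a given length $\ell\in[0,1)$. Taking $\ell=0$ gives full dependence on an unknown ray.
\end{enumerate}
For a probability measure $\nu$ on $[0,1]$ put
\[
\cE(\nu)=\min_{K\in\cK}\int\dist(\theta,K)\,\nu(\dd\theta).
\]
The null hypothesis is $H_0:\cE(S)=0$, which says that some $K\in\cK$ carries $S$. Set
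\[
e(s)=\cE(S_s),\qquad g(s)=s\,e(s)=\min_{K\in\cK}\EE[\dist(\Theta,K);\,U<s],\qquad 0<s\le1 .
\]
The function $g$ is continuous and nondecreasing, and $e(s)\to\cE(S)$ as $s\downarrow0$.

\begin{Definition}
A law $P$ satisfying $H_0$ is \emph{regular} if $e$ is regularly varying at $0$ with some index $\rho\in(0,\infty)$. In that case let $s_n$ be the smallest solution of $ng(s)=1$, and put
\[
\varepsilon_n^*(P)=e(s_n)=\frac1{ns_n}=n^{-\rho/(1+\rho)+o(1)}.
\]
\end{Definition}

By Lemma \ref{lem:2rv}(iii), 2RV with $\chi$ nondegenerate off $K$ implies regularity in case (I), with the same $\rho$. This is also true in case (II) with $\ell=0$ and $K=\{\theta_0\}$, because $\theta_0$ is then the median of $S_s$ for small $s$. Regularity is weaker than these conditions, since it places no second order restriction on $R$. If $e(s)\sim cs^\rho$, then $\varepsilon_n^*\sim c^{1/(1+\rho)}n^{-\rho/(1+\rho)}$.

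\begin{Definition}
Let $P$ be regular and $\varepsilon_n\in(0,1]$. A sequence of MRV laws $P_n$, with corresponding functions $e_n$, is an \emph{alternative of size $\varepsilon_n$ near $P$} if for some $B\ge1$ and all large $n$,
\begin{equation}\label{e:LA}
\varepsilon_n/B-Be(s)\le e_n(s)\le B\bigl(\varepsilon_n+e(s)\bigr),\qquad0<s\le1 .
\end{equation}
\end{Definition}

Thus the angular measure of $P_n$ violates $H_0$ by an amount of order $\varepsilon_n$, and the pre-limit error is no larger in order than under $P$. For an example, fix $\nu_0$ with $\cE(\nu_0)>0$. To {\it redraw\/} an angle will mean to replace it with an independent draw from $\nu_0$, keeping the radius. If every angle of $P$ is redrawn with probability $\varepsilon_n$, then
\begin{equation}\label{e:contam}
\varepsilon_n\cE(\nu_0)\le e_n(s)\le e(s)+\varepsilon_n,
\end{equation}
so \eqref{e:LA} holds.

The test uses only the angles and the ranks of the radii. Define
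\[
C_j=\min_{K\in\cK}\sum_{i=1}^j\dist(\Theta_i^*,K),\qquad\tau=\min\{j:C_j\ge1\}.
\]
For full dependence, $C_j$ is the sum of the absolute deviations of the top $j$ angles from their median. Under a regular null, $C_j$ grows like $j^{1+\rho}$. Under an alternative it grows linearly at first. We look for such a stretch of nearly linear growth with
\begin{equation}\label{e:M}
M_n=\max_{\tau\le j\le n}\frac{j}{\tau\,C_j^{\,1-\hat r/2}},\qquad\hat r=\frac{\log(\tau\vee\log n)}{\log n},
\end{equation}
and put $M_n=0$ if $C_n<1$.

Let $N(s)=\#\{i:U_i<s\}$ and $C(s)=C_{N(s)}$, with $C_0=0$.

\begin{Lemma}\label{lem:conc}
For every law, every $s\in(0,1]$ and every $y>0$,
\begin{equation}\label{e:conc}
\PP\bigl(C(s)\ge y\bigr)\le\frac{ng(s)}y,\qquad\PP\Bigl(C(s)\le\frac{ng(s)}4\Bigr)\le2e^{-ng(s)/16}.
\end{equation}
\end{Lemma}

\begin{proof}
The first bound is Markov's inequality, applied with the set $K$ that attains $g(s)$.

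For the second we find $f_1,f_2:[0,1]\to[0,1]$ such that $\int f_l\,\dd S_s\ge e(s)/2$, and such that for each $K\in\cK$ the function $\dist(\cdot,K)$ dominates $f_1$ or $f_2$. In case (I) take $f_1=f_2=\dist(\cdot,K)$. In case (II), use the intermediate value theorem to choose $x\in[0,1-\ell]$ for which $f_1(\theta)=(x-\theta)^+$ and $f_2(\theta)=(\theta-x-\ell)^+$ have equal $S_s$-integrals. These integrals add up to at least $e(s)$. The distance to $[x',x'+\ell]$ dominates $f_1$ if $x'\ge x$, and dominates $f_2$ if $x'\le x$.

Hence $C(s)\ge\min_l\sum_{i=1}^nf_l(\Theta_i)\ind_{\{U_i<s\}}$. Each of the two sums has iid terms in $[0,1]$ and mean $m\ge ng(s)/2$. By Chernoff's bound, it is at most $m/2$ with probability at most $e^{-m/8}$.
\end{proof}

\subsection{The detection boundary}

\begin{Theorem}\label{thm:opt}
Fix a level $\zeta\in(0,1)$, and reject $H_0$ when $M_n>32\zeta^{-1}\log(8/\zeta)$.
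\begin{enumerate}[(i)]
\item At every regular null law, the upper limit of the rejection probability is at most $\zeta$.
\item The power tends to $1$ at every MRV law that violates $H_0$. For every regular $P$, it also tends to $1$ along every alternative of size $\varepsilon_n$ near $P$ with $\varepsilon_n/\varepsilon_n^*(P)\to\infty$.
\item Let $P$ be regular and $\varepsilon_n/\varepsilon_n^*(P)\to\lambda\in[0,\infty)$. There is an alternative of size $\varepsilon_n$ near $P$ along which \emph{every} sequence of tests with asymptotic level $\zeta$ at $P$ satisfies
\[
\limsup_{n\to\infty}\ \mathrm{power}\ \le\ 1-(1-\zeta)\exp(-\lambda^{1+1/\rho}).
\]
In particular the power does not tend to $1$, and for $\lambda=0$ it is asymptotically no better than the level.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) {\it The exponent $\hat r$ under the null.} Put $p=1+\rho$, so that $g$ is regularly varying at $0$ with index $p$. For $0<y\le ng(1)$, let $s_n(y)$ be the smallest solution of $ng(s)=y$. For fixed $y$ we have $s_n(y)/s_n\to y^{1/p}$, and $ns_n\to\infty$. Therefore $N(s_n(y))/(ns_n)\convp y^{1/p}$. By \eqref{e:conc},
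\begin{equation}\label{e:tau}
\PP\bigl(\tau\le N(s_n(\eta))\bigr)\le\eta,\qquad\PP\bigl(\tau>N(s_n(y))\bigr)\le2e^{-y/16}\quad(y\ge4).
\end{equation}
So $\log(\tau/(ns_n))=O_p(1)$, and $\hat r\convp\rho/p$. Since $1-\rho/(2p)>1/p$, there is a constant $\beta>1/p$ with $\PP(1-\hat r/2\ge\beta)\to1$.

(2) {\it The level.} Take $\eta=\zeta/2$ and $y_0=16\log(8/\zeta)>8$, so that the critical value is $y_0/\eta$. Consider the event on which $\tau>N(s_n(\eta))$ and
\[
C(s_n(2^iy_0))>2^iy_0/4\quad\text{for all }i\ge0\text{ with }2^iy_0\le ng(1).
\]
By \eqref{e:conc} and \eqref{e:tau}, it fails with probability at most $\eta+2\sum_{i\ge0}(\zeta/8)^{2^i}\le\zeta$.

On this event, monotonicity gives $C_j\ge ng(U_{(j)})/8$ whenever $ng(U_{(j)})\ge y_0$. Hence
\[
C_j\ge\max\{1,\ ng(U_{(j)})/y_0\}\qquad\text{for all }j\ge\tau .
\]
Also $\max_{j\ge\tau}|nU_{(j)}/j-1|\convp0$. This follows from $\tau\convp\infty$, the representation of uniform order statistics by exponential partial sums, and the strong law. Substituting $U_{(j)}=xs_n$, we obtain on the event
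\[
M_n\le(1+o_p(1))\,\eta^{-1/p}\sup_{0<x\le1/s_n}\frac{x}{\max\{1,\ g(xs_n)/(y_0g(s_n))\}^{\beta}} .
\]
Now $g(xs_n)/g(s_n)\to x^p$ uniformly for bounded $x$. Choose $p'\in(1/\beta,p)$. Potter's bound gives $g(xs_n)/g(s_n)\ge cx^{p'}$ on $1\le x\le1/s_n$; it is valid on this whole range because $g$ is positive and continuous on $(0,1]$. So large $x$ do not contribute, and the supremum tends to
\[
\sup_{x>0}\frac{x}{\max\{1,x^p/y_0\}^\beta}=y_0^{1/p}.
\]
Since $(y_0/\eta)^{1/p}<y_0/\eta$, part (i) follows.

(3) {\it A linear stretch under the alternative.} We claim that in both situations of (ii) there are $t_n\in(0,1]$ and positive constants $B',c,d$ with
\begin{equation}\label{e:lin}
\frac{\varepsilon_n}{B'}\le e_n(s)\le B'\varepsilon_n\ \ (s\le t_n),\qquad z_n:=nt_n\varepsilon_n\to\infty,\qquad t_n\ge c\,\varepsilon_n^{d}.
\end{equation}
For a fixed alternative, take $\varepsilon_n=\cE(S)$ and let $t_n$ be a small constant. For an alternative near $P$, let $t_n$ be the largest $t\le1$ such that $e\le\varepsilon_n/(2B^2)$ on $(0,t]$. Then \eqref{e:LA} gives the first property with $B'=2B$. For fixed $x$ we have $\sup_{s\le xs_n}e(s)\sim x^\rho\varepsilon_n^*=o(\varepsilon_n)$, so $t_n/s_n\to\infty$. Therefore $z_n=(t_n/s_n)(\varepsilon_n/\varepsilon_n^*)\to\infty$. Finally, $e(s)=O(s^{\rho/2})$ gives the third property with $d=2/\rho$.

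(4) {\it The power.} Apply \eqref{e:conc} under $P_n$ at $s=y/(n\varepsilon_n)$, which is eventually below $t_n$. Here $\EE N(s)=y/\varepsilon_n$. Taking $y$ large shows that $\tau\varepsilon_n=O_p(1)$. Taking $y$ small shows that $1/(\tau\varepsilon_n)=O_p(1)$ if $\varepsilon_n\to0$. That bound is trivial if $\varepsilon_n$ stays away from $0$, so by subsequences it always holds.

At $s=t_n$, \eqref{e:conc} gives $C(t_n)=O_p(z_n)$ and $\PP(C(t_n)\ge1)\to1$. Also $N(t_n)/(nt_n)\convp1$. Using $j=N(t_n)$ in \eqref{e:M}, we find that with probability tending to $1$,
\[
M_n\ge z_n^{\hat r/2}/Z_n,\qquad\text{where }Z_n=O_p(1).
\]
It remains to show $\hat r\log z_n\convp\infty$. Pass to a subsequence on which $\log(1/\varepsilon_n)/\log n\to r$. If $r>0$, then $\hat r\convp r$, and $z_n\to\infty$ suffices. If $r=0$, then $\log z_n\sim\log n$ by \eqref{e:lin}, so $\hat r\log z_n\ge(1+o(1))\log\log n$. This proves (ii).

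(5) {\it The lower bound.} Choose $t_n\to0$ with $e(t_n)\sim\varepsilon_n$. Since $\PP(R>q(t))\sim t$, we may take $t_n$ of the form $\PP(R>x)$, so that the event $\{U<t_n\}$ is determined by $R$. Regular variation gives $t_n/s_n\to\lambda^{1/\rho}$, and so $nt_n\varepsilon_n\to\lambda^{1+1/\rho}$.

Obtain $P_n$ from $P$ by redrawing the angle with probability $\varepsilon_n$, but only when $U<t_n$. For $s\le t_n$, \eqref{e:contam} holds. For $s>t_n$, the upper bound in \eqref{e:contam} still holds. In that range $e(s)\ge c\varepsilon_n$ by Potter's bound, so the left side of \eqref{e:LA} is negative once $B$ is large. Thus $P_n$ is an alternative of size $\varepsilon_n$ near $P$.

Given a sample from $P$, no angle is redrawn with probability $(1-\varepsilon_n)^{N(t_n)}$. This tends in probability to $\exp(-\lambda^{1+1/\rho})$. For any test, therefore,
\[
\PP_{P_n}(\text{accept})\ge\EE_P\bigl[\ind_{\{\text{accept}\}}(1-\varepsilon_n)^{N(t_n)}\bigr]\ge(1-\zeta)\exp(-\lambda^{1+1/\rho})-o(1).\qedhere
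\]
\end{proof}

We add three comments.
\begin{enumerate}
\item {\it Comparison with $D_n^*$.} Suppose $\alpha>1$ and \eqref{e:AN} holds under $P$. Redraw every angle with probability $\varepsilon_n$. By Potter's bound $\EE_s[Le^L]$ stays bounded, so $D_n^*$ changes by $O_p(\varepsilon_n)$. Hence \eqref{e:AN} survives when $\varepsilon_n=o(k^{-1/2})$, and the test has no power there, even if $\alpha$ is known. Up to factors $n^{o(1)}$, the smallest detectable sizes are as follows; the first two entries are lower bounds.
\begin{center}
\begin{tabular}{c|c|c}
$D_n^*$ under \eqref{e:old} & $D_n^*$ under $\lambda_n\to0$ & $M_n$ (optimal)\\ \hline
\rule{0pt}{14pt}$n^{-\rho/(2\rho+\alpha_0)}$ & $n^{-\rho/(2\rho+1)}$ & $n^{-\rho/(\rho+1)}$
\end{tabular}
\end{center}
\item {\it A version with a threshold.} If one can choose $k$ with $ke(k/n)\to0$ at a regular $P$, a simpler rule is to reject when $C_k\ge1$. Apply \eqref{e:conc} at $s=2k/n$ and $s=k/(2n)$. This shows that the size tends to $0$, and that the power tends to $1$ near $P$ whenever $k\varepsilon_n\to\infty$. So the same $k$ extremes reveal departures of order $1/k$, where $D_n^*$ needs $1/\sqrt k$. A related condition on $k$ appears in \cite{LR} for support estimation.
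\item {\it Limitations.} Theorem \ref{thm:opt} is a statement about rates. The critical value is very conservative, and we make no claim about the behavior of $M_n$ in moderate samples. The level is asymptotic at each fixed null law, as in \cite{WR}, and is not uniform.
\end{enumerate}

\subsection{What cannot be tested}
One might hope to weaken regularity to MRV, or to a polynomial upper bound on $e$. One might also hope to test strong against weak dependence without fixing $K$ or $\ell$. None of this is possible. Regularity thus plays the role that self-similarity plays for adaptive confidence bands (\cite{GN}).

\begin{Theorem}\label{thm:imp}
Let $P$ be a regular null law under which $R$ has no atoms, and consider any sequence of tests.
\begin{enumerate}[(i)]
\item Suppose the power tends to $1$ at every MRV law that violates $H_0$. Then at some MRV law satisfying $H_0$, the upper limit of the rejection probability is $1$.
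\item Suppose that, for some $\kappa>0$, the power tends to $1$ along every alternative of size $n^{-\kappa}$ near $P$. Then the same conclusion holds, at a null law whose function $e$ is $O(s^r)$ for some $r>0$.
\item Let $R$ be Pareto and independent of $\Theta$, which has law $S$. Suppose the tests have asymptotic level $\zeta$ whenever the support of $S$ is a closed interval inside $(0,1)$. Then for some $S$ with support $[0,1]$, the lower limit of the power is at most $\zeta$.
\end{enumerate}
\end{Theorem}

The proof is a diagonal argument of a familiar kind; compare \cite{DP,Suth}.

\begin{proof}
We choose integers $2\le n_1<n_2<\cdots$ and probabilities $p_j\downarrow0$ recursively, and set $t_1=1$ and $t_{j+1}=n_j^{-2}$. Obtain $P^{(j)}$ from $P$ by redrawing the angle with probability $p_i$ when $t_{i+1}\le U<t_i$, for $i<j$, and with probability $p_j$ when $U<t_j$. Let $P^{(\infty)}$ use $p_i$ on the $i$th band for every $i$. Then $P^{(\infty)}$ is MRV with the same angular measure as $P$. Samples of size $n_j$ from $P^{(j)}$ and $P^{(\infty)}$ are within $n_jt_{j+1}=1/n_j$ in total variation. So it is enough to make the $n_j$th test reject with probability at least $1-1/j$ under $P^{(j)}$.

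For (i), take $p_j=1/j$. Then $P^{(j)}$ violates $H_0$, and any large $n_j$ will do.

For (ii), fix the first $j-1$ stages and take $p_j=n^{-\kappa}$. As $n$ varies, the resulting laws form an alternative of size $n^{-\kappa}$ near $P$. Indeed, \eqref{e:contam} holds for $s\le t_j$, and $e$ is bounded away from $0$ on $[t_j,1]$. Let $n_j$ be a large value of $n$. For $t_{j+1}\le s<t_j$, the function $e$ of $P^{(\infty)}$ is at most $e(s)+n_j^{-\kappa}\le e(s)+s^{\kappa/2}$.

For (iii), let $\pi_j$ be uniform on $[1/(j+2),1-1/(j+2)]$, and set $S^{(1)}=\pi_1$. Given $S^{(j)}$, choose $n_j>n_{j-1}$ at which the rejection probability under $S^{(j)}$ is at most $\zeta+1/j$. Put $S^{(j+1)}=(1-p_j)S^{(j)}+p_j\pi_{j+1}$ with $p_j=2^{-j}/n_j$. The limit $S$ has support $[0,1]$ and is within $2^{1-j}/n_j$ of $S^{(j)}$ in total variation. The power at $S$ for sample size $n_j$ is therefore at most $\zeta+1/j+2^{1-j}$.
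\end{proof}

\section{Supplementary Material}\label{sec:supp}
This section contains the proofs postponed from Sections \ref{sec:rv} and \ref{sec:D}.

\subsection{Proof of Lemma \ref{lem:2rv}}\label{sec:pf2rv}
(i) The continuous functions on $(1/2,\infty)\times[0,1]$ that vanish at infinity, in the locally compact sense, form a Banach space. Extended by zero, they are test functions. Apply the uniform boundedness principle to \eqref{e:2rv} along an arbitrary sequence $t\to\infty$. It shows that, on $(1/2,\infty)\times[0,1]$,
\[
\bigl\|\,t\,\PP[(R/b(t),\Theta)\in\cdot\,]-\nu_\alpha\times S\,\bigr\|_{TV}=O(A(t)).
\]
Take $t=1/s$ and $y=q(s)/b(t)$, so that $y\to1$. The numbers $t\PP(R>q(s))$ and $t\PP(R\ge q(s))$ lie on either side of $1$, and both equal $y^{-\alpha}+O(A(t))$. Hence $y^{-\alpha}=1+O(A(t))$ and $t\PP(R=q(s))=O(A(t))$. Restricting the two measures to $(y,\infty)\times[0,1]$ and rescaling by $y$ gives (i).

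(ii) Let $x\in[1/2,1]$ and $l=\log(q(sx)/q(s))$. Then $\PP_s(L>l)\le x\le\PP_s(L\ge l)$. By (i), $l=\alpha^{-1}\log(1/x)+O(A(1/s))$, uniformly in $x$. Apply this at $s,s/2,s/4,\dots$, and use $\sum_{j\ge0}A(2^j/s)=O(A(1/s))$. We get
\[
L=\alpha^{-1}\log(s/U)+O(A(1/s)),\qquad\text{uniformly on }\{U<s\}.
\]
For $w(\theta)=1$ or $w(\theta)=\theta$, Fubini's theorem and (i) give
\[
\EE_s[w(\Theta)\log(s/U)]=\int_0^1\EE_{sx}w(\Theta)\,\dd x=\int w\,\dd S+O(A(1/s)).
\]
Since also $\EE_sw(\Theta)=\int w\,\dd S+O(A(1/s))$, (ii) follows.

(iii) The first claim is immediate from (i). Because $\int w\,\dd S=0$, \eqref{e:2rv} shows that the positive measures $t\,\EE[w(\Theta);R/b(t)\in\cdot\,]/A(t)$ converge to $\chi_w(\cdot)=\int_{(\cdot)\times[0,1]}w\,\dd\chi$. Replacing $t$ by a constant multiple of $t$, and using the regular variation of $b(\cdot)$ and $A$, gives $\chi_w(x,\infty)=c_wx^{-\alpha_0}$. So $\chi_w$ has no atoms. As $q(s)\sim b(1/s)$, it follows that $\EE_sw(\Theta)/A(1/s)\to c_w$.

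Off $K$, the measure $\chi$ is a limit of positive measures and so is positive, and $w>0$ there. Thus $c_w>0$ if $\chi$ is nondegenerate off $K$.\qed

\subsection{Proof of Theorem \ref{thm:exact}}
Given $U_{(k)}=s$, (F3) gives
\[
D_n^*=\frac1k\sum_{i<k}(L_i+W_i),\qquad D_n^*-H_{k,n}=\frac1k\sum_{i<k}W_i,
\]
with iid terms. By $H_0^{(1)}$ and (F1), $W\Rightarrow0$ under $\PP_s$ as $s\to0$.

\medskip\noindent
(1) {\it Part (ii).} The conditional mean of $\exp\{-\sqrt k(D_n^*-H_{k,n})\}$ is
\[
\bigl(1-\EE_s[1-e^{-W/\sqrt k}]\bigr)^{k-1}.
\]
Since $(1\wedge x)/2\le1-e^{-x}\le1\wedge x$, the quantity $k\,\EE_s[1-e^{-W/\sqrt k}]$ lies between $\Lambda_n(s)/2$ and $\Lambda_n(s)$. So the unconditional mean tends to $1$ if and only if $\Lambda_n(U_{(k)})\convp0$.

\medskip\noindent
(2) {\it Part (i) when $v_n(U_{(k)})\convp0$.} Let $s\to0$ with $v_n(s)\to0$. Then
\[
\PP_s\Bigl(\max_{i<k}W_i>\sqrt k\Bigr)\le v_n(s),\qquad
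\operatorname{Var}_s\Bigl(\frac1{\sqrt k}\sum_{i<k}W_i\wedge\sqrt k\Bigr)\le v_n(s).
\]
Moreover $\EE_s[W\wedge\sqrt k]\le v_n(s)^{1/2}$. Hence $k^{-1/2}\sum_{i<k}W_i=\Lambda_n(s)+o_p(1)$. By (F1), (F2) and Lyapunov's theorem,
\[
k^{-1/2}\sum_{i<k}L_i-\sqrt k\,\gamma(s)\Rightarrow N(0,1/\alpha^2).
\]
Averaging over $U_{(k)}$,
\[
\EE e^{it\sqrt k(D_n^*-1/\alpha)}=e^{-t^2/(2\alpha^2)}\,\EE e^{it\,m_n(U_{(k)})}+o(1).
\]
So in this case \eqref{e:AN} is equivalent to $m_n(U_{(k)})\convp0$. It remains to show that \eqref{e:AN} forces $v_n(U_{(k)})\convp0$.

\medskip\noindent
(3) {\it Symmetrization.} Let $V=L+W$, and let $V'$ be an independent copy under $\PP_s$. The symmetrized sum $Z_n=k^{-1/2}\sum_{i<k}(V_i-V_i')$ has characteristic function
\[
\phi_{n,s}(t)=\Bigl|\EE_se^{itV/\sqrt k}\Bigr|^{2(k-1)}
\le\exp\Bigl\{-(k-1)\,\EE_s\Bigl[1-\cos\frac{t(V-V')}{\sqrt k}\Bigr]\Bigr\}.
\]
Along any sequence $s\to0$ we have $V\Rightarrow\mathrm{Exp}(\alpha)$. Fatou's lemma therefore gives
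\begin{equation}\label{e:fatou}
\limsup_{n\to\infty}\phi_{n,s}(t)\le e^{-t^2/\alpha^2}\qquad\text{for every }t.
\end{equation}
Let $\Phi$ be the standard normal law, and put $J_n(s)=\int\phi_{n,s}\,\dd\Phi$ and $J=\int e^{-t^2/\alpha^2}\Phi(\dd t)$. By \eqref{e:fatou}, $(J_n(U_{(k)})-J)^+\convp0$. On the other hand, Jensen's inequality gives
\[
\bigl|\EE e^{it\sqrt k(D_n^*-1/\alpha)}\bigr|^2\le\EE\,\phi_{n,U_{(k)}}(t).
\]
So \eqref{e:AN} implies $\liminf\EE J_n(U_{(k)})\ge J$. As $J_n\le1$, we conclude that $J_n(U_{(k)})\convp J$.

\medskip\noindent
(4) {\it Uniform integrability.} Let $s\to0$ with $J_n(s)\to J$. We show that $v_n(s)\to0$. By \eqref{e:fatou}, $\phi_{n,s}(t)\to e^{-t^2/\alpha^2}$ in $L^1(\Phi)$. By Fourier inversion, the density of $Z_n$ plus an independent standard normal variable converges to that of $N(0,1+2/\alpha^2)$. Hence $Z_n\Rightarrow N(0,2/\alpha^2)$.

We use the classical criterion \cite[Theorem 5.15]{Kal}. If the row sums of a null array of independent symmetric variables $\xi_{nj}$ converge to $N(0,c)$, then $\sum_j\PP(|\xi_{nj}|>1)\to0$ and $\sum_j\EE[\xi_{nj}^2;|\xi_{nj}|\le1]\to c$. Here it yields
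\[
\EE_s[(V-V')^2\wedge k]\to2/\alpha^2 .
\]
The limit is the mean of the weak limit of $(V-V')^2\wedge k$. So these nonnegative variables are uniformly integrable.

Choose a constant $y$ with $\PP_s(V'\le y)\ge1/2$ for all small $s$. On the event $\{V'\le y\}$, which is independent of $V$,
\[
V^2\wedge k\le2\bigl((V-V')^2\wedge k\bigr)+2y^2 .
\]
Thus $V^2\wedge k$ is uniformly integrable, and so is the smaller variable $W^2\wedge k$. Since $W\Rightarrow0$, we get $v_n(s)\to0$.\qed

\subsection{Proof of Theorem \ref{thm:range}}
By (F3) we may take $s\sim k/n$. Put $u=q(s)$, so that $u\sim b(n/k)$. We write $\asymp$ for equality up to bounded factors.

\medskip\noindent
(1) {\it Comparison of $\Lambda_n$ with $\lambda_n$.} Let $\psi(x)=x\log^+x$ and $\bar\delta=1\vee\max\delta$. Then
\[
\Lambda_n(s)=\frac{\sqrt k}s\,\EE\bigl[(\delta(\Theta)\psi(R/u))\wedge\sqrt k\bigr].
\]
Pointwise,
\[
\bar\delta^{-1}\delta\,(\psi\wedge\sqrt k)\le(\delta\psi)\wedge\sqrt k\le\bar\delta\,\ind_{\{\delta>0\}}(\psi\wedge\sqrt k).
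\]
For bounded $w\ge0$, Fubini's theorem gives
\begin{equation}\label{e:fubini}
\EE\bigl[w(\Theta)(\psi(R/u)\wedge\sqrt k)\bigr]=\int_1^{x_k}(1+\log x)\,\EE[w(\Theta);R>ux]\,\dd x .
\end{equation}
Apply Lemma \ref{lem:2rv}(iii) at the level $\PP(R>x)$. As $x\to\infty$, it gives
\[
\PP(\delta(\Theta)>0,\,R>x)=O(\bar A(x)),\qquad\EE[\delta(\Theta);R>x]=(c_\delta+o(1))\bar A(x).
\]
Also $\bar A(ux)\sim\bar A(b(n/k)x)$, uniformly in $x\ge1$. Therefore $\Lambda_n(s)=O(\lambda_n)$, and $\Lambda_n(s)\asymp\lambda_n$ if $\chi$ is nondegenerate off $[a,b]$.

\medskip\noindent
(2) {\it Evaluation of $\lambda_n$.} Since $n\bar A(u)\sim kA(n/k)$,
\begin{equation}\label{e:ratio}
\frac{\lambda_n}{\sqrt kA(n/k)}\sim\int_1^{x_k}(1+\log x)\frac{\bar A(ux)}{\bar A(u)}\,\dd x .
\end{equation}
If $\alpha_0>1$, Potter's bound and dominated convergence show that the integral tends to $\alpha_0/(\alpha_0-1)^2$. If $\alpha_0\le1$, it tends to infinity by Fatou's lemma. If $\alpha_0=1$, Potter's bound shows that it is $k^{o(1)}$.

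If $\alpha_0<1$, substitute $x=x_ky$ in \eqref{e:lambda}. For $1/x_k\le y\le1$ and large $n$, Potter's bound dominates $\bar A(ux_ky)/\bar A(ux_k)$ by an integrable power of $y$. The ratio $(1+\log(x_ky))/\log x_k$ is bounded and tends to $1$. Since $x_k\log x_k=\sqrt k$,
\[
\lambda_n\sim\frac{n\bar A(ux_k)}{1-\alpha_0}\sim\frac1{1-\alpha_0}\,\frac{\bar A(ux_k)}{\bar A(b_0(n))},\qquad x_k\sim\frac{2\sqrt k}{\log k}.
\]
This tends to $0$ if and only if $b_0(n)/(ux_k)\to0$.

For $k\sim n^\kappa$, it follows that $\log\lambda_n/\log n$ tends to $\kappa/2-\rho(1-\kappa)$ if $\alpha_0\ge1$, and to $\kappa(1+\rho-\alpha_0/2)-\rho$ if $\alpha_0<1$. This proves (iii).

\medskip\noindent
(3) {\it Sufficiency.} By Lemma \ref{lem:2rv}(ii),
\begin{equation}\label{e:mn}
m_n(s)=\Lambda_n(s)+O\bigl(\sqrt kA(n/k)\bigr).
\end{equation}
By \eqref{e:ratio}, $\sqrt kA(n/k)=O(\lambda_n)$. So $\Lambda_n(s)$, $v_n(s)$ and $m_n(s)$ are all $O(\lambda_n)$, and Theorem \ref{thm:exact} gives (i).

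\medskip\noindent
(4) {\it Necessity.} The first claim in (ii) follows from Step (1) and Theorem \ref{thm:exact}(ii). For the second claim, by Theorem \ref{thm:exact}(i), it is enough to show $|m_n(s)|\asymp\lambda_n$.

If $\alpha_0\le1$, this follows from \eqref{e:mn}, because the error term there is $o(\lambda_n)$ by Step (2). If $\alpha_0>1$, use
\[
\delta\,\bigl(\psi\wedge(\sqrt k/\bar\delta)\bigr)\le(\delta\psi)\wedge\sqrt k\le\delta\psi .
\]
Compute the expectations of both bounds as in \eqref{e:fubini}, with $w=\delta$. The upper limit of integration tends to infinity for the first and is infinite for the second. Dominated convergence gives
\[
\Lambda_n(s)\sim\frac{c_\delta\,\alpha_0}{(\alpha_0-1)^2}\,\sqrt k\,A(1/s).
\]
Now \eqref{e:nocancel} yields $|m_n(s)|\asymp\sqrt kA(n/k)\asymp\lambda_n$.\qed

\end{document}
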